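\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\emph{Step #1.}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hydrodynamics in balanced random environments]{Hydrodynamic limit of zero-range processes in balanced random environments}
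\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quenched hydrodynamic limit for attractive zero-range processes in balanced, stationary ergodic environments on $\Z^d$. The rates depend jointly on the site, the direction and the occupation number, so the process is in general not reversible and its invariant measures are unknown. We assume neither mixing nor uniform ellipticity. For rates of order $k^{1-\alpha}$ our hypothesis reads $\alpha<1/d$, and an example shows that $1/d$ cannot be increased. The proof combines the Alexandrov--Bakelman--Pucci estimate for one added particle with a decomposition of the density into thin layers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and informal summary of the results}

Consider particles on $\Z^d$, $d\geq2$, which move by the following rule. If the site $x$ holds $k$ particles, then for each $i\in\{1,\dots,d\}$ a particle jumps to $x+e_i$ at rate $g_i(x,k)$, and to $x-e_i$ at the same rate. The rates form a stationary ergodic random field, called \emph{balanced} because opposite jumps are equally likely. We ask whether, in almost every environment, the particle density converges under diffusive scaling to the solution of a deterministic equation
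\begin{equation}\label{e.pde}
\partial_t\rho=\sum_{i=1}^d\partial_i^2\,\Phi_i(\rho).
\end{equation}

If $g_i(x,k)=b_i(x)k$, the particles are independent, and this is the homogenization problem for a linear operator in nondivergence form. It was solved under uniform ellipticity by Lawler~\cite{La} and, in the continuum, by Papanicolaou and Varadhan~\cite{PV}. Guo and Zeitouni~\cite{GZ} and Deuschel, Guo and Ram\'irez~\cite{DGR} replaced uniform ellipticity by moment conditions.

For interacting particles, the standard methods~\cite{GPV,Ya} measure entropy relative to an explicit invariant measure. In random environments, diffusive limits of zero-range processes were obtained by Koukkous~\cite{Ko} for random site rates, by Gon\c{c}alves and Jara~\cite{GJ} and Faggionato~\cite{Fa} for random conductances, and by Bal\'azs and Maxey-Hawkins~\cite{BM} on a randomly oriented graph. All of these models have product invariant measures. That structure is lost once the dependence of $g_i$ on $k$ varies with $i$. Even without disorder, one then expects stationary states with long-range correlations~\cite{GLMS,MR}. Bahadoran, Guiol, Ravishankar and Saada~\cite{BGRS} treated disordered systems with unknown invariant measures, but in one dimension and under hyperbolic scaling. We know of no earlier diffusive limit for a disordered system with unknown invariant measures.

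We prove such a limit in every dimension $d\ge2$, for nondecreasing rates satisfying one integrability condition. For independent particles this is the condition of~\cite{DGR}. We also classify the stationary states, and we show that the degeneracy in $k$ which we allow is optimal on the scale of powers.

The proof has three parts. First, a particle added on top of any configuration is a balanced walk in a time-dependent environment (compare~\cite{Sa,DGR}). Counting the planes which touch its occupation function shows that it cannot linger in a sparse set. This rules out condensation and gives $\Phi_i'>0$. Second, we couple the system with its stationary states, as Rezakhanlou~\cite{Re} did in the hyperbolic setting. This yields a one-block estimate and an evolution equation for the part of the density lying between two given levels. Third, when the two levels are close, that equation is nearly a heat equation with constant coefficients. Summing over the layers gives a two-blocks estimate and an $H^1$ bound, which are usually obtained from the Dirichlet form. This last step is in the spirit of velocity averaging~\cite{LPT,TT}, but it needs no regularity of $\Phi_i'$, for which we have no formula.

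\subsection{The model and the hypotheses}

Let $\N=\{0,1,\dots\}$. An \emph{environment} is a family $\omega=(g_i(x,k))$ such that
\begin{equation}\label{e.mono}
g_i(x,0)=0\quad\text{and}\quad\gamma_i(x,k):=g_i(x,k+1)-g_i(x,k)\in[0,1].
\end{equation}
The set $\Omega$ of environments is compact in the product topology. We fix a probability measure $\P$ on $\Omega$ which is stationary and ergodic under the shifts $\tau_x$, $x\in\Z^d$. Our only other hypothesis concerns $W(x,k):=\prod_i\gamma_i(x,k)^{-1}$:
\begin{equation}\label{e.H}
\E\Big[\sup_{k\in\N}\big(W(0,k)-\ep k\big)\Big]<\infty\qquad\text{for every }\ep>0.
\end{equation}
For $g_i(x,k)=b_i(x)k$ this says that $\E[\prod_ib_i(0)^{-1}]<\infty$. By Young's inequality, \eqref{e.H} also holds if
\[
\gamma_i(x,k)\geq\lambda(x)(1+k)^{-\alpha},\qquad0\le\alpha<\tfrac1d,\qquad\E\big[\lambda(0)^{-d/(1-\alpha d)}\big]<\infty .
\]

Configurations belong to the Polish space
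\[
\mathsf S:=\Big\{\eta\in\N^{\Z^d}:\|\eta\|:=\sum_xe^{-|x|}|\eta(x)|<\infty\Big\}.
\]
The dynamics is constructed in Section~\ref{s.abp}.

\begin{definition}
A \emph{stationary state} is a probability measure on $\Omega\times\mathsf S$ which has first marginal $\P$, is invariant under the shifts and under the dynamics, and has finite \emph{density} $\int\eta(0)$. It is \emph{ergodic} if the associated stationary process is ergodic under space-time shifts.
\end{definition}

A \emph{solution} of \eqref{e.pde} is a nonnegative, bounded distributional solution which belongs to $L^\infty(0,T;L^1(\R^d))\cap L^2(0,T;H^1(\R^d))$ for every $T$. Solutions are continuous in time with values in $L^2$. They exist and are unique for nonnegative data in $L^1\cap L^\infty$, by Proposition~\ref{p.unique}.

\subsection{The main results}

The first theorem identifies the coefficients in \eqref{e.pde}.

\begin{theorem}\label{t.states}
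Assume \eqref{e.mono} and \eqref{e.H}. For each $c\geq0$ there is exactly one ergodic stationary state $\nu_c$ of density $c$, and every stationary state is a mixture of these. Define $\Phi_i(c):=\int g_i(0,\eta(0))\,d\nu_c$. For each $M$ there is $\kappa>0$ such that
\begin{equation}\label{e.bilip}
\kappa(c'-c)\leq\Phi_i(c')-\Phi_i(c)\leq c'-c\qquad\text{for }0\le c<c'\leq M.
\end{equation}
\end{theorem}

For a field $q_t(x)$ on the lattice we write $q^N(t,x):=q_{N^2t}(\lfloor Nx\rfloor)$.

\begin{theorem}\label{t.main}
Assume \eqref{e.mono} and \eqref{e.H}. There is $\Omega_0\subseteq\Omega$ with $\P[\Omega_0]=1$ such that the following holds for every $\omega\in\Omega_0$. For each $N$, start the process from a deterministic configuration. Suppose that the functions $\eta^N(0,\cdot)$ are supported in a fixed ball and converge weakly, as measures, to $\rho_0\in L^\infty(\R^d)$. Let $\rho$ be the solution of \eqref{e.pde} with initial datum $\rho_0$. Then, for every $T>0$ and $\phi\in C_c(\R^d)$,
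\[
\sup_{0\le t\leq T}\Big|\int\big(\eta^N(t,x)-\rho(t,x)\big)\phi(x)\,dx\Big|\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

No local equilibrium, entropy bound or stochastic domination is required at time zero. Our last result shows that the threshold $1/d$ is sharp.

\begin{theorem}\label{t.sharp}
Let $1/d<\alpha<1$. There are $\lambda>0$ and a stationary ergodic field $(b_i(x))$ with values in $[\lambda,1]$ such that the process with rates $g_i(x,k)=b_i(x)k^{1-\alpha}$ has no stationary state of positive density.
\end{theorem}

\subsection{Plan of the paper}

Section~\ref{s.abp} contains the estimate for an added particle. In Section~\ref{s.states} we study stationary states and prove local equilibrium. Section~\ref{s.pde} is deterministic and concerns \eqref{e.pde}. Theorems~\ref{t.states} and~\ref{t.main} are proved in Section~\ref{s.main}, and Theorem~\ref{t.sharp} in Section~\ref{s.sharp}. Section~\ref{s.open} lists some questions.

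We write $B_R:=\Z^d\cap[-R,R]^d$, $\nabla_i^2f(x):=f(x+e_i)+f(x-e_i)-2f(x)$, and $\fint$ for averages. The symbol $\bE$ denotes expectation for the particle systems. By the ergodic theorem, if $F$ is integrable, then for almost every $\omega$ the averages of $F(\tau_x\omega)$ over $NQ\cap\Z^d$ converge to $\E[F]$ for every cube $Q\subseteq\R^d$. We use this for countably many $F$, none of which depends on the initial data. The set $\Omega_0$ is a set of full measure on which these limits hold and $W$ is finite.

\section{An occupation estimate for an added particle}\label{s.abp}

\subsection{The basic coupling}

Attach to each pair $(x,\pm e_i)$ an independent Poisson process of unit intensity on $(0,\infty)^2$. At a point $(t,h)$ of this process, a particle jumps from $x$ to $x\pm e_i$ if $h\leq g_i(x,\eta_{t-}(x))$. All systems below are driven by the same Poisson processes. By \eqref{e.mono}, this coupling preserves the order of configurations. For finite systems in two environments, Gr\"onwall's inequality gives
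\begin{equation}\label{e.feller}
\bE\|\eta_t-\tilde\eta_t\|\leq Ce^{Ct}\Big(\|\eta_0-\tilde\eta_0\|+\bE\int_0^t\sum_{x,i}e^{-|x|}|g_i-\tilde g_i|(x,\eta_s(x))\,ds\Big).
\end{equation}
As in~\cite{An}, this extends the dynamics to $\mathsf S$. It also shows that $(\omega,\eta_t)$ is a Feller process.

Given two systems $\eta$ and $\xi$, set
\[
w:=(\eta-\xi)^+,\qquad\sigma_i:=\big(g_i(\cdot,\eta)-g_i(\cdot,\xi)\big)^+\le w.
\]
A positive discrepancy jumps from $x$ to $x\pm e_i$ at rate $\sigma_i(x)$. Discrepancies of opposite signs annihilate when they meet, and none are created. Hence
\begin{equation}\label{e.disc}
dw_t=\sum_i\nabla_i^2\sigma_i\,dt+d\cM_t-d\mathcal A_t.
\end{equation}
Here $\cM$ is the compensated sum of $\delta_y-\delta_x$ over the jumps $x\to y$ of positive discrepancies, and $\mathcal A_t(x)$ counts the annihilations at $x$. In particular $\sum_x\mathcal A_t(x)\leq\sum_x\eta_0(x)$.

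We record three consequences of \eqref{e.disc} with $\xi=0$. Testing with $\exp(-\sqrt{1+|y-x|^2/R^2})$ gives, for $R\geq1$ and $t\leq R^2$,
\begin{equation}\label{e.mass}
\fint_{x+B_R}\bE\,\eta_t\leq C\bar\eta_R(x),\qquad\bar\eta_R(x):=R^{-d}\sum_ye^{-|y-x|/R}\eta_0(y).
\end{equation}
Testing with $|y|^2$ gives
\begin{equation}\label{e.second}
\bE\sum_y|y|^2\eta_t(y)\leq\sum_y(|y|^2+2dt)\,\eta_0(y).
\end{equation}
Finally, let $g_i^N$ be the rescaling of the field $g_i(x,\eta_t(x))$. If $\|\eta^N(0)\|_{L^1}$ is bounded and $\phi\in C_c^\infty(\R^d)$, then Doob's inequality yields
\begin{equation}\label{e.weak}
\sup_{t\leq T}\Big|\int\big(\eta^N(t)-\eta^N(0)\big)\phi-\sum_i\int_0^t\!\!\int g_i^N\,\partial_i^2\phi\Big|\longrightarrow0\quad\text{in mean square,}
\end{equation}
since the martingale term has variance $O(N^{-d})$.

\subsection{Counting the touching planes}

The next lemma is a form of the parabolic Alexandrov--Bakelman--Pucci estimate of Krylov~\cite{Kr}; see~\cite{KT,DGR} for lattice versions. We include the short proof.

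\begin{lemma}\label{l.abp}
Let $J,L\geq1$ and $R:=JL$. Let $X$ be a walk started at $0$ which jumps from $x$ to each of $x\pm e_i$ at rate $b_i(t,x)\in(0,1]$, and let $\tau$ be its exit time from $B_R$. There is $C(d)$ such that, for every Borel set $A$,
\[
\bE\fint_0^{L^2}1_{\{(t,X_t)\in A\text{ or }t\geq\tau\}}\,dt\leq CJ^2\Big(\fint_{[0,L^2]\times B_R}\frac{1_A}{b_1\cdots b_d}\Big)^{\frac1{d+1}}+\frac C{J^2}.
\]
\end{lemma}

\begin{proof}
By Doob's inequality, the probability that $\tau\leq L^2$ is at most $CJ^{-2}$. Let $v(t,x)$ be the expected time spent in $A$ before $L^2\wedge\tau$ by the walk started from $(t,x)$. Then $v$ is Lipschitz in $t$, vanishes outside $B_R$ and at $t=L^2$, and satisfies
\[
\partial_tv+\sum_ib_i\nabla_i^2v=-1_A\quad\text{for a.e. }(t,x)\in[0,L^2]\times B_R.
\]
We must bound $S:=v(0,0)$, which we may assume to be positive.

Let $\sum_i|p_i|<S/(4R)$ and $S/2<q<S$. The plane $q+p\cdot x$ is positive on $B_{R+1}$ and lies below $v$ at $(0,0)$. There is therefore a last time $t<L^2$ at which it meets the graph of $v$, say over $x\in B_R$. At that time it lies above $v(t,\cdot)$ on $B_{R+1}$. Hence each $p_i$ lies in an interval of length $-\nabla_i^2v(t,x)\geq0$ which depends only on $(t,x)$. Moreover $v(s,x)<v(t,x)$ for all $s>t$.

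For fixed $(x,p)$, the values $q=v(t,x)-p\cdot x$ arising in this way have measure at most the integral of $-\partial_tv$ over the relevant times. Let $\Gamma$ be the set where $-\partial_tv$ and all $-\nabla_i^2v$ are nonnegative. Integrating in $p$, summing over $x$ and using the inequality of arithmetic and geometric means, we obtain
\[
\frac{S^{d+1}}{CR^d}\leq\sum_{x\in B_R}\int_0^{L^2}1_\Gamma\,(-\partial_tv)\prod_i(-\nabla_i^2v)\,dt\leq\sum_{x\in B_R}\int_0^{L^2}\frac{1_A}{b_1\cdots b_d}\,dt.
\]
Divide by $L^{2(d+1)}R^{-d}$ to conclude.
\end{proof}

Call a pair $(x,k)$ \emph{$K$-bad} if $k+W(x,k)\geq K$, and set
\[
U_{\ep,K}(x):=\sup_k\big(W(x,k)1_{\{(x,k)\text{ is $K$-bad}\}}-\ep k\big)^+.
\]
By \eqref{e.H} with $\ep/2$ in place of $\ep$, almost surely $W(0,k)>\ep k$ for only finitely many $k$. Thus $U_{\ep,K}(0)=0$ for large $K$, and dominated convergence gives
\begin{equation}\label{e.U}
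\lim_{K\to\infty}\E[U_{\ep,K}(0)]=0.
\end{equation}

Now let $\xi_0+\delta_{x_1}+\dots+\delta_{x_n}\leq\eta_0$, and let $\zeta^j$ be the system started from $\xi_0+\delta_{x_1}+\dots+\delta_{x_j}$. Then $\zeta_t^j=\zeta_t^{j-1}+\delta_{X_j(t)}$ for a path $X_j$, which we call the $j$th added particle. We say that this particle is \emph{lost} at time $t$ if $(X_j(t),\zeta_t^{j-1}(X_j(t)))$ is $K$-bad, or if it has left $x_j+B_R$ by time $t$.

\begin{lemma}\label{l.added}
With $R=JL$, the expected proportion of $[0,L^2]$ during which the $j$th added particle is lost is at most
\begin{equation}\label{e.added}
CJ^2\Big(\fint_{x_j+B_R}U_{\ep,K}+\ep\,\bar\eta_R(x_j)\Big)^{\frac1{d+1}}+\frac C{J^2}.
\end{equation}
\end{lemma}

\begin{proof}
The path $X_j$ moves only at Poisson points which $\zeta^{j-1}$ does not use. Conditionally on the whole trajectory of $\zeta^{j-1}$, it is therefore a walk with rates $b_i(t,x)=\gamma_i(x,\zeta_t^{j-1}(x))$. Let $A$ be the set of $(t,x)$ for which $(x,\zeta^{j-1}_t(x))$ is $K$-bad. Then $1_A/(b_1\cdots b_d)\leq U_{\ep,K}(x)+\ep\eta_t(x)$. Apply Lemma~\ref{l.abp}, Jensen's inequality and \eqref{e.mass}.
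\end{proof}

\subsection{Uniform integrability}

A sequence of finite systems indexed by $N$, possibly with random initial data, is \emph{admissible} if $\|\eta^N(0)\|_{L^1}\leq m$ for a constant $m$ and, for every $T$,
\begin{equation}\label{e.adm}
\lim_{K\to\infty}\limsup_{N\to\infty}\bE\int_0^T\!\!\int\Big((\eta^N-K)^++\eta^N1_{\{|x|>K\}}\Big)=0.
\end{equation}

\begin{proposition}\label{p.ui}
The sequence in Theorem~\ref{t.main} is admissible. Moreover,
\[
\varpi(K):=\sup_{T>0}\limsup_{N\to\infty}\frac1T\,\bE\int_0^T\!\!\int(\eta^N-K)^+\longrightarrow0\quad\text{as }K\to\infty.
\]
\end{proposition}

\begin{proof}
The second term in \eqref{e.adm} is controlled by \eqref{e.second}. To treat the first, add the particles one at a time to $\xi_0=0$. For $K\in\N$, the sum $\sum_x(\eta_t(x)-K)^+$ is the number of $j$ such that $\zeta_t^{j-1}(X_j(t))\geq K$. All of these particles are lost.

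Apply Lemma~\ref{l.added} with $L=N\sqrt T$. As $N\to\infty$, uniformly in $j$,
\[
\bar\eta_R(x_j)\leq C\|\rho_0\|_{L^\infty}+o(1)\quad\text{and}\quad\fint_{x_j+B_R}U_{\ep,K}\leq C\E[U_{\ep,K}(0)]+o(1).
\]
The first bound follows from the weak convergence of the data. For the second, cover the rescaled boxes by finitely many cubes of twice their size. Hence
\[
\varpi(K)\leq C\|\rho_0\|_{L^1}\Big(J^2\big(\E[U_{\ep,K}(0)]+\ep\|\rho_0\|_{L^\infty}\big)^{\frac1{d+1}}+J^{-2}\Big).
\]
Send $K\to\infty$, then $\ep\to0$, then $J\to\infty$.
\end{proof}

\section{Stationary states and local equilibrium}\label{s.states}

We also use the term stationary state for several coupled systems in one environment. For a stationary process, $\av F$ denotes the space-time ergodic average of an integrable observable $F$.

An invariant event of a stationary Markov process is almost surely determined by the state at time zero. The ergodic components of a stationary state are therefore stationary states. Their first marginal is $\P$ because $\P$ is ergodic.

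\subsection{Construction and ordering}

\begin{lemma}\label{l.KB}
Fix $\omega\in\Omega_0$, an admissible sequence and $T,R>0$. Let $\mu_N$ be the law of $\tau_x(\omega,\eta_t)$, with $(t,x)$ uniform in $[0,TN^2]\times B_{RN}$. Then $(\mu_N)$ is tight, $\|\eta\|$ is uniformly integrable as $N\to\infty$, and every limit point is a stationary state.
\end{lemma}

\begin{proof}
The function $\sum_ye^{-|y|/2}\eta(y)$ has compact sublevel sets in $\mathsf S$, and its mean under $\mu_N$ is at most $CmR^{-d}$. This gives tightness. Uniform integrability follows from \eqref{e.adm} and the bound $\|\eta\|\leq CK+\|(\eta-K)^+\|$.

The first marginal converges to $\P$ by the ergodic theorem. Shifting by a unit vector, or running the dynamics for a fixed time, changes $\mu_N$ by $O(1/N)$ in total variation. The Feller property now gives the invariance of limit points.
\end{proof}

The following is a classical coupling argument; see~\cite{Li,An}.

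\begin{lemma}\label{l.order}
In a stationary state of the coupled process $(\eta,\xi)$, almost surely $\eta\leq\xi$ or $\eta\geq\xi$. Consequently,
\begin{equation}\label{e.order}
\av w=\big(\av\eta-\av\xi\big)^+\quad\text{and}\quad\av{\sigma_i}=\big(\av{g_i(\cdot,\eta)}-\av{g_i(\cdot,\xi)}\big)^+.
\end{equation}
\end{lemma}

\begin{proof}
Taking expectations in \eqref{e.disc} shows that there are no annihilations. Suppose that the event $\{\eta(x)>\xi(x),\ \eta(y)<\xi(y)\}$ has positive probability, and choose $x,y$ at minimal lattice distance $n$. On this event a discrepancy leaves $x$ in each direction at a positive rate, since all $\gamma_i$ are positive.

If $n=1$, this produces annihilations, a contradiction. If $n>1$, let $x'$ be a neighbor of $x$ which is closer to $y$. By minimality, $\eta(x')=\xi(x')$ almost surely on our event. A jump from $x$ to $x'$ then creates opposite discrepancies at distance $n-1$, and they persist for a positive time. This contradicts minimality and stationarity.

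The events $\{\eta\le\xi\}$ and $\{\eta\ge\xi\}$ are preserved by the shifts and by the dynamics, so \eqref{e.order} follows.
\end{proof}

Let $\cR$ be the set of densities of ergodic stationary states. The device of working with this set, and interpolating linearly off it, comes from the one-dimensional theory; see~\cite{BGRS}.

\begin{proposition}\label{p.states}
The set $\cR$ is closed, unbounded and contains $0$. For each $c\in\cR$ there is exactly one ergodic stationary state $\nu_c$ of density $c$. The bounds \eqref{e.bilip} hold for $c,c'\in\cR$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We prove uniqueness and closedness. Any countable family of ergodic states can be realized in one stationary state of the coupled process. Indeed, sample them independently given $\omega$, run the dynamics and take a Ces\`aro limit; tightness holds because the marginals do not change. By \eqref{e.order}, two members $\xi,\xi'$ of the family, with densities $c\le c'$, satisfy $\xi\leq\xi'$ almost surely. This gives uniqueness and the upper bound in \eqref{e.bilip}.

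Suppose that $c_n\in\cR$ and $c_n\to c$. The coupled configurations satisfy $\bE|\xi^n(x)-\xi^l(x)|=|c_n-c_l|$, so they converge in $L^1$. By \eqref{e.feller}, the limit $\xi$ defines a stationary state, and $\av\xi=c$ almost surely. Its ergodic components have density $c$, so $c\in\cR$.

\step2 We show that $\cR$ is unbounded. Start with $n$ particles at each site of $B_N$. By \eqref{e.second}, for a suitable $R(d)$, on average at least half of them lie in $B_{RN}$ at each time $t\le N^2$. Proposition~\ref{p.ui} and Lemma~\ref{l.KB} give a stationary state of density at least $n/C$. Some of its ergodic components have density at least $n/C$.

\step3 We prove the lower bound in \eqref{e.bilip}. Let $\xi\leq\eta$ be a stationary coupling of $\nu_c$ and $\nu_{c'}$, and set $n_L:=\sum_{B_L}(\eta_0-\xi_0)$. The ratio $n_L/|B_L|$ converges in $L^1$ as $L\to\infty$. The limit is unchanged if time $0$ is replaced by time $t$, because the expected number of jumps across the boundary of $B_L$ is $O(tL^{d-1})$. It therefore equals the space-time average $c'-c$.

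Let $R=JL$. By Markov's inequality, the event
\[
G:=\Big\{\fint_{B_{2R}}U_{\ep,K}\leq8\,\E[U_{\ep,K}(0)]\Big\}\cap\big\{\bar\eta_R(0)\leq CM\big\}
\]
has probability at least $3/4$, for a suitable $C(d)$. Thus $\bE[n_L1_G]\geq\frac12(c'-c)|B_L|$ for large $L$. Using \eqref{e.U}, choose $J$, $\ep$ and $K$, in this order and depending only on $M$ and $\P$, so that \eqref{e.added} is at most $1/2$ on $G$ for every $x_j\in B_L$.

Add the $n_L$ particles one at a time to $\xi_0$. At every site,
\[
g_i(x,\eta_t(x))-g_i(x,\xi_t(x))\geq\sum_j\gamma_i\big(x,\zeta_t^{j-1}(x)\big)1_{\{X_j(t)=x\}}.
\]
A particle which is not lost lies in $B_{2R}$ and contributes at least $1/K$, since $\gamma_i\geq1/W$. Sum over $B_{2R}$, average over $t\leq L^2$ and take expectations. This gives
\[
\big(\Phi_i(c')-\Phi_i(c)\big)|B_{2R}|\geq\frac{\bE[n_L1_G]}{2K}\geq\frac{(c'-c)|B_L|}{4K}.\qedhere
\]
\end{proof}

A \emph{gap} is a connected component of $[0,\infty)\setminus\cR$. We will see in Section~\ref{s.main} that there are none. Until then, we extend $\Phi_i$ linearly across the gaps, which preserves \eqref{e.bilip}.

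For $h=2^{-n}$, let $\cC_h$ consist of the minima and maxima of the nonempty sets $\cR\cap[jh,(j+1)h]$, $j\in\N$. These sets increase as $h\to0$, and their union $\cC$ is countable and dense in $\cR$.

\subsection{Local equilibrium}

Let $\nu_c^\omega$ be the conditional law of the configuration under $\nu_c$ given $\omega$. After shrinking $\Omega_0$, we may assume the following for $\omega\in\Omega_0$ and $c\in\cC$. The measure $\nu_c^\omega$ is invariant for the dynamics in $\omega$. Moreover, the average over $x\in B_{RN}$ of the law of $\tau_x(\omega,\xi)$, with $\xi\sim\nu_c^\omega$, converges to $\nu_c$. The second property is the ergodic theorem, applied to a countable convergence-determining family of functions.

We couple $\eta$ with systems $\xi^c$, $c\in\cC$, such that $\xi_0^c\sim\nu_c^\omega$. The joint law at time zero is arbitrary. Let $w^c$ and $\sigma_i^c$ be the fields associated with the pair $(\eta,\xi^c)$. Note that $\xi^0=0$.

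Fix a smooth probability density $\theta(t,x)=\theta^0(t)\theta^1(x)$ supported in $(0,1)\times(-1,1)^d$, and set $\theta_r(t,x):=r^{-d-2}\theta(t/r^2,x/r)$. Let $\Lambda_i$ be the image of $(1-|s|)^+ds$ under $s\mapsto se_i/N$. Then the rescaled second difference in direction $e_i$ is the operator $\partial_i^2\Lambda_i*$. Extend all fields by zero to $t<0$. With $r=\ell/N$, define
\[
u_N:=\eta^N*\theta_r,\qquad w_N^c:=(w^c)^N*\theta_r,\qquad\sigma_{N,i}^c:=(\sigma_i^c)^N*\Lambda_i*\theta_r.
\]

\begin{proposition}\label{p.oneblock}
Fix $\omega\in\Omega_0$ and an admissible sequence. Every sequence of values of $N$ has a subsequence, and a choice of $\ell\to\infty$ with $\ell/N\to0$, along which
\[
\bE\int_0^T\!\!\int\Big(\big|w_N^c-(u_N-c)^+\big|+\sum_i\big|\sigma_{N,i}^c-(\Phi_i(u_N)-\Phi_i(c))^+\big|+\dist(u_N,\cR)\Big)\to0
\]
for all $c\in\cC$ and $T>0$.
\end{proposition}

\begin{proof}
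The integrand is bounded by a constant times a local average of $\eta^N$. The region $t<r^2$ thus contributes $O(r^2)$. By \eqref{e.adm}, the region $|x|>R$ contributes an amount which is small for large $R$.

In microscopic variables, let $G_\ell(\omega,\eta_0,\xi_0^c)$ be the expectation of the integrand at time $\ell^2$, integrated over the unit cube. By \eqref{e.feller}, $G_\ell$ is continuous, and $G_\ell\leq C_\ell\|\eta_0\|$. By the Markov property, the remaining region contributes at most $CTR^d\int G_\ell\,d\mu_N$. Here $\mu_N$ is defined as in Lemma~\ref{l.KB}, but for the triple $(\omega,\eta,\xi^c)$.

The proof of that lemma applies to the triple. So we may pass to a subsequence along which, for all $c\in\cC$ and all integers $T,R$, the measures $\mu_N$ converge to a stationary state $\mu$ of the coupled process. Its $(\omega,\xi^c)$-marginal is $\nu_c$. By uniform integrability, $\int G_\ell\,d\mu_N\to\int G_\ell\,d\mu$ for each $\ell$.

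Under $\mu$, ergodic decomposition and Proposition~\ref{p.states} give $\av\eta\in\cR$ and $\av{g_i(\cdot,\eta)}=\Phi_i(\av\eta)$. By \eqref{e.order},
\[
\av{w^c}=(\av\eta-c)^+\quad\text{and}\quad\av{\sigma_i^c}=\big(\Phi_i(\av\eta)-\Phi_i(c)\big)^+.
\]
The averaging weights are asymptotically shift invariant as $\ell\to\infty$, uniformly in the position within the unit cube. The mean ergodic theorem therefore gives $\int G_\ell\,d\mu\to0$. It remains to let $\ell$ tend to infinity slowly with $N$.
\end{proof}

\section{The limit equation}\label{s.pde}

In this section $M$ is fixed. We use only that $\Phi_i(0)=0$, that $\Phi_i$ is increasing, and that $\kappa\leq\Phi_i'\leq1$ on $[0,M]$. Constants may depend on $d$ and $\kappa$.

\subsection{Uniqueness}

The following is contained in the theory of Chen and Perthame~\cite{CP}. We give their argument in the simple form that suffices here.

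\begin{proposition}\label{p.unique}
For each nonnegative $\rho_0\in L^1\cap L^\infty$, equation \eqref{e.pde} has a solution. Any two solutions satisfy $\|\rho(t)-\tilde\rho(t)\|_{L^1}\leq\|\rho(0)-\tilde\rho(0)\|_{L^1}$.
\end{proposition}

\begin{proof}
For smooth $\Phi_i$ and smooth data, existence is classical~\cite{LSU}. The $L^1$, $L^\infty$ and energy bounds are uniform under smoothing, so the general case follows from the Aubin--Lions lemma.

Let $\rho,\tilde\rho\leq M$ be two solutions and let $\chi$ be a mollifier on $\R^d$. Let $S$ be even and smooth, with $S(0)=0$, such that $S''/2$ is a probability density supported in $[-\delta,\delta]$. Set
\[
H(t):=\iint\chi(x-y)\,S\big(\rho(t,x)-\tilde\rho(t,y)\big)\,dx\,dy.
\]
Write $a_i=\Phi_i'(\rho(x))$, $\tilde a_i=\Phi_i'(\tilde\rho(y))$, $\rho_i=\partial_i\rho(x)$ and $\tilde\rho_i=\partial_i\tilde\rho(y)$. Since $\partial_t\rho,\partial_t\tilde\rho\in L^2H^{-1}$, the chain rule applies. We integrate by parts to remove the derivatives of $\chi$, and find
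\begin{align*}
H'&=-\sum_i\iint\chi\,S''\big(a_i\rho_i^2+\tilde a_i\tilde\rho_i^2-(a_i+\tilde a_i)\rho_i\tilde\rho_i\big)\\
&\leq\sum_i\iint\chi\,S''\big(\sqrt{a_i}-\sqrt{\tilde a_i}\big)^2\rho_i\tilde\rho_i=-\sum_i\iint\partial_i^2\chi(x-y)\,F_i\big(\rho(x),\tilde\rho(y)\big),
\end{align*}
where
\[
F_i(u,v):=\int_0^u\!\!\int_0^vS''(s-s')\Big(\sqrt{\Phi_i'(s)}-\sqrt{\Phi_i'(s')}\Big)^2ds'\,ds.
\]
We have $0\leq F_i(u,v)\leq2u$. By the continuity of translations in $L^2$, $F_i\to0$ on $[0,M]^2$ as $\delta\to0$. Integrate in time and send $\delta\to0$, using dominated convergence. Then let $\chi$ tend to a Dirac mass.
\end{proof}

\subsection{An energy estimate from thin layers}

For an interval $I=[c,c']\subseteq[0,M]$, define
\begin{gather*}
\pi_I(s):=(s-c)^+-(s-c')^+,\qquad a_{I,i}:=\frac{\Phi_i(c')-\Phi_i(c)}{c'-c}\in[\kappa,1],\\
D_{I,i}(s):=\Phi_i(c+\pi_I(s))-\Phi_i(c)-a_{I,i}\pi_I(s),\qquad P_I:=\partial_t-\sum_ia_{I,i}\partial_i^2.
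\end{gather*}
The defect $D_{I,i}$ vanishes outside $(c,c')$, and
\begin{equation}\label{e.defect}
|D_{I,i}(s)|\leq\pi_I(s)\leq\min\{s,|I|\},\qquad|D_{I,i}(s)|\leq\int_I|\Phi_i'-a_{I,i}|.
\end{equation}

\begin{lemma}\label{l.energy}
Let $\rho:(-\infty,T)\times\R^d\to[0,M]$ vanish for $t<0$ and satisfy $\|\rho(t)\|_{L^1}\leq m$. Suppose that, for every $c\in[0,M]$, the distribution
\begin{equation}\label{e.muc}
\mu^c:=\partial_t(\rho-c)^+-\sum_i\partial_i^2\big(\Phi_i(\rho)-\Phi_i(c)\big)^+
\end{equation}
is a measure of total variation at most $2m$. Then $\int_0^T\!\int|\nabla\rho|^2\leq CMm$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We estimate a single layer. For $I=[c,c']$, the function $v:=\pi_I(\rho)$ satisfies
\[
P_Iv=\sum_i\partial_i^2D_{I,i}(\rho)+\mu^c-\mu^{c'}.
\]
Mollify this equation, averaging in time only over the past, and test it with $(1-r^2\Delta)^{-1}$ applied to the mollification of $v$. The test function takes values in $[0,|I|]$, and the time derivative contributes a nonnegative term. Let
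\[
Q:=\int_0^T\!\!\int\frac{|z|^2}{1+r^2|z|^2}\,|\hat v(t,z)|^2\,dz\,dt,
\]
where $\hat v$ is the spatial Fourier transform. Plancherel's identity gives
\[
\kappa Q\leq r^{-1}Q^{1/2}\sum_i\|D_{I,i}(\rho)\|_{L^2}+4m|I|.
\]
For a unit vector $e$, set $f_I:=r^{-1}(v(\cdot+re)-v)$. Since $\min\{s^2,4\}\leq5s^2/(1+s^2)$, we obtain
\begin{equation}\label{e.layer}
\|f_I\|_{L^2}^2\leq5Q\leq C\Big(m|I|+r^{-2}\sum_i\|D_{I,i}(\rho)\|_{L^2}^2\Big).
\end{equation}

\step2 We sum over most of the layers. Fix $\phi\in C_c^\infty((0,T)\times\R^d)$, a number $K>\|\phi\|_{L^\infty}$ and $\delta>0$. Divide $[0,M]$ into intervals of length $h=M/n$, and take $r=h/K$. Call an interval $I$ \emph{good} if $I\subseteq[\delta,M]$ and $|D_{I,i}|\leq\delta h$ for all $i$.

By Lebesgue's differentiation theorem, $\sum_I\int_I|\Phi_i'-a_{I,i}|\to0$ as $h\to0$. By \eqref{e.defect}, the intervals which are not good have total length at most $\delta+o(1)$. Hence $\rho_h:=\sum_{I\text{ good}}\pi_I(\rho)$ satisfies $\|\rho-\rho_h\|_{L^\infty}\leq\delta+o(1)$.

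The functions $D_{I,i}(\rho)$, for good $I$, live on disjoint subsets of $\{\rho>\delta\}$, a set of measure at most $mT/\delta$. Thus \eqref{e.layer} gives
\[
\sum_{I\text{ good}}\|f_I\|_{L^2}^2\leq Cm(M+K^2\delta T).
\]

\step3 We conclude by duality. At each point, $|f_I|\in\{0,K\}$ for all but at most two intervals $I$. Since $|\phi|\le K$, it follows that
\[
\frac{\rho_h(\cdot+re)-\rho_h}r\,\phi=\sum_{I\text{ good}}f_I\phi\leq\sum_{I\text{ good}}f_I^2+\tfrac12\phi^2.
\]
Integrate, and move the difference quotient onto $\phi$. Sending $h\to0$ and then $\delta\to0$ gives
\[
-\iint\rho\,\partial_e\phi\leq CMm+\tfrac12\|\phi\|_{L^2}^2.
\]
As $\phi$ and $e$ are arbitrary, the lemma follows.
\end{proof}

\section{Compactness: the proofs of Theorems~\ref{t.states} and~\ref{t.main}}\label{s.main}

Throughout this section, $\omega\in\Omega_0$ is fixed. We use the following case of the theory of parabolic singular integrals~\cite{FR}. If $\Gamma_I$ is the fundamental solution of $P_I$, then $f\mapsto\partial_i^2\Gamma_I*f$ is bounded on $L^2(\R^{1+d})$ and is of weak type $(1,1)$, with constants depending only on $d$ and $\kappa$.

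We first treat systems which are dominated by a stationary state.

\begin{proposition}\label{p.compact}
Let $M\in\cC$ be positive, and consider an admissible sequence with $\eta_0\leq\xi_0^M$. Every sequence of values of $N$ has a subsequence along which the following holds almost surely.

Each further subsequence, which may depend on the outcome, contains one along which $\eta^N(0)$ converges vaguely to some $\tilde\rho_0\in L^1\cap L^\infty$, and
\[
\sup_{t\leq T}\Big|\int\big(\eta^N(t)-\tilde\rho(t)\big)\phi\Big|\to0\qquad\text{for all }T>0\text{ and }\phi\in C_c(\R^d).
\]
Here $\tilde\rho$ is the solution of \eqref{e.pde} with initial datum $\tilde\rho_0$. Moreover, $\tilde\rho\in\cR$ almost everywhere.
\end{proposition}

\begin{proof}
Pass to the subsequence given by Proposition~\ref{p.oneblock}. Norms are taken on $(0,T)\times\R^d$.

\step1 We remove the noise. Rescaling and mollifying \eqref{e.disc} gives
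\begin{equation}\label{e.resc}
\partial_tw_N^c=\sum_i\partial_i^2\sigma_{N,i}^c+\mu_N^c+\dot\cM_N^c,\qquad\|\mu_N^c\|_{L^1}\leq2m.
\end{equation}
Here $\mu_N^c$ is the mollification of the initial datum, placed at $t=0$, minus the annihilations. The last term is the mollified time derivative of the martingale.

The spatial Fourier transform of one rescaled jump is bounded by $N^{-d-1}|z|$. Its contribution to $\Gamma_I*\dot\cM_N^c$ therefore has squared $L^2$ norm at most
\[
CN^{-2d-2}\int_0^\infty\!\!\int|z|^2e^{-2\kappa t|z|^2}\big|\widehat{\theta^1}(rz)\big|^2\,dz\,dt\leq CN^{-2d-2}r^{-d}.
\]
The expected number of jumps is at most $2dmTN^{d+2}$. By It\^o's isometry,
\begin{equation}\label{e.noise}
\bE\|\Gamma_I*\dot\cM_N^c\|_{L^2}^2\leq CmT\ell^{-d}\to0.
\end{equation}

Pass to a further subsequence along which the errors in Proposition~\ref{p.oneblock}, in \eqref{e.noise} and in \eqref{e.weak} tend to zero almost surely. We can arrange this for all $c\in\cC$, all $I\subseteq[0,M]$ with endpoints in $\cC$, all integers $T$, and a countable dense set of test functions. We fix such an outcome for the rest of the proof.

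\step2 We show that $(u_N)$ is precompact in $L^1_{\rm loc}$. Let $h$ be so small that $M\in\cC_h$, and use the points of $\cC_h$ to divide $[0,M]$ into intervals $I=[c,c']$. Set $v_I:=w_N^c-w_N^{c'}$. Since $w^0=\eta$ and $w^M=0$, we have $u_N=\sum_Iv_I$. By \eqref{e.resc} and Proposition~\ref{p.oneblock},
\[
P_Iv_I=\sum_i\partial_i^2\big(D_{I,i}(u_N)+e_{N,I,i}\big)+\mu_N^c-\mu_N^{c'}+\dot\cM_N^c-\dot\cM_N^{c'},
\]
where $\|e_{N,I,i}\|_{L^1}\to0$.

Convolve with $\Gamma_I$ and consider the terms in turn. The noise terms tend to zero in $L^2$. The terms containing $e_{N,I,i}$ tend to zero in measure, by the weak type bound. The terms $\Gamma_I*(\mu_N^c-\mu_N^{c'})$ form a precompact sequence in $L^1_{\rm loc}$, because $\Gamma_I$ is integrable on $\{t<T\}$.

It remains to treat the defects. If $I$ is the closure of a gap, then $D_{I,i}=0$. Otherwise $I\subseteq[jh,(j+1)h]$ for some $j\leq M/h$, and each $j$ occurs at most once. In that case \eqref{e.defect} gives
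\[
D_{I,i}(u_N)^2\leq\frac h{\max\{j,1\}}\,u_N1_{\{c<u_N<c'\}}.
\]
The $L^2$ bound for singular integrals and the Cauchy--Schwarz inequality yield
\[
\Big\|\sum_{I,i}\partial_i^2\Gamma_I*D_{I,i}(u_N)\Big\|_{L^2}\leq C\sum_{I,i}\|D_{I,i}(u_N)\|_{L^2}\leq C\big(mTh\log(2+M/h)\big)^{1/2}.
\]
The right side is independent of $N$ and tends to zero with $h$. Thus $(u_N)$ is totally bounded for convergence in measure on bounded sets. Proposition~\ref{p.oneblock} with $c=M$ gives $(u_N-M)^+\to0$ in $L^1$, and precompactness in $L^1_{\rm loc}$ follows.

\step3 We identify the limit points. Suppose that $u_N\to\tilde\rho$ in $L^1_{\rm loc}$ and that $\eta^N(0)$ converges vaguely to a measure $\tilde\rho_0$. Then $\tilde\rho\in\cR\cap[0,M]$ almost everywhere and $\|\tilde\rho(t)\|_{L^1}\leq m$. By \eqref{e.noise}, $\dot\cM^c_N\to0$ in distributions.

Passing to the limit in \eqref{e.resc} shows that $\tilde\rho$ satisfies the hypothesis of Lemma~\ref{l.energy} for $c\in\cC\cap[0,M]$. By density, the same is true for $c\in\cR\cap[0,M]$. If $c$ lies in a gap $(c_1,c_2)$, then $\mu^c$ is a convex combination of $\mu^{c_1}$ and $\mu^{c_2}$, because $\tilde\rho$ avoids the gap and $\Phi_i$ is affine on it. So the lemma applies, and $\nabla\tilde\rho\in L^2$.

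For $c=0$ there are no annihilations, and the limit of \eqref{e.resc} is
\[
\partial_t\tilde\rho-\sum_i\partial_i^2\Phi_i(\tilde\rho)=\delta_{\{t=0\}}\otimes\tilde\rho_0.
\]
Since $\tilde\rho\leq M$, the measure $\tilde\rho_0$ has a density bounded by $M$. Hence $\tilde\rho$ is the solution with this datum. Finally, $g_i^N\to\Phi_i(\tilde\rho)$ in distributions and $\|g_i^N(t)\|_{L^1}\leq m$. The uniform convergence in $t$ now follows from \eqref{e.weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By the bound on the total mass, we may assume that $\phi$ is smooth. Fix a positive $M\in\cC$ and couple $\eta$ with the systems $\xi^c$.

\step1 We show that $\eta$ falls almost entirely below $\xi^M$ in a negligible time. The function $t\mapsto\|(w^M)^N(t)\|_{L^1}$ is nonincreasing. Let $s>0$. Along any subsequence given by Proposition~\ref{p.oneblock}, Jensen's inequality yields
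\begin{align*}
(s-r^2)\,\bE\|(w^M)^N(s)\|_{L^1}\leq\bE\int_0^s\!\!\int w_N^M&\leq\bE\int_0^s\!\!\int(\eta^N-M)^++o(1)\\
&\leq s\,\varpi(M)+o(1).
\end{align*}
Hence $\limsup_N\bE\|(w^M)^N(s)\|_{L^1}\leq\varpi(M)$ for every $s>0$. We can therefore choose $t_N\to0$ such that
\begin{equation}\label{e.Delta}
\limsup_{N\to\infty}\bE\,\Delta_N\leq\varpi(M),\qquad\text{where }\Delta_N:=\|(w^M)^N(t_N)\|_{L^1}.
\end{equation}

\step2 We compare with a dominated system. Take $t_N$ as the new origin of macroscopic time, and let $\tilde\eta$ be the system started there from $\min\{\eta,\xi^M\}$. The systems $\xi^c$ still have the laws $\nu_c^\omega$. By monotonicity and conservation of mass,
\[
\tilde\eta^N(t)\leq\eta^N(t_N+t)\quad\text{and}\quad\|\eta^N(t_N+t)-\tilde\eta^N(t)\|_{L^1}=\Delta_N.
\]
Thus $\tilde\eta$ is admissible and Proposition~\ref{p.compact} applies to it. By \eqref{e.weak}, $\eta^N(t_N)\to\rho_0$ vaguely in probability. Passing to a subsequence, we may assume that this holds almost surely.

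Fix an outcome, and take a subsequence as in Proposition~\ref{p.compact} along which $\Delta_N$ converges to some $\Delta$. Then $\|\rho_0-\tilde\rho_0\|_{L^1}\leq\Delta$. By Proposition~\ref{p.unique}, $\|\rho(t)-\tilde\rho(t)\|_{L^1}\leq\Delta$ for all $t$. Every subsequence contains one of this kind, so almost surely
\[
\limsup_N\Big(\sup_{t\leq T}\Big|\int\big(\eta^N(t_N+t)-\rho(t)\big)\phi\Big|-2\|\phi\|_{L^\infty}\Delta_N\Big)\leq0.
\]

\step3 By \eqref{e.weak}, replacing $t_N+t$ by $t$ changes the supremum by an amount which tends to zero in probability. Let $\delta>0$. By \eqref{e.Delta} and Markov's inequality, the probability that the supremum in the theorem exceeds $\delta$ has upper limit at most $4\|\phi\|_{L^\infty}\varpi(M)/\delta$. This holds along a subsequence of any given sequence, and so along the full sequence. Send $M\to\infty$ and use Proposition~\ref{p.ui}.
\end{proof}

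\begin{proof}[Proof of Theorem~\ref{t.states}]
By Proposition~\ref{p.states} and ergodic decomposition, it remains only to exclude a gap $(c,c')$. Take an integer $n>c'$ and start with $n$ particles at each site of $B_N$. Then $\rho_0=n1_{[-1,1]^d}$. Choose $M$ with $\varpi(M)<n-c'$.

By \eqref{e.Delta} and Fatou's lemma, Step~2 of the previous proof gives a solution $\tilde\rho$ with values in $\cR$ and with $\|\tilde\rho_0-\rho_0\|_{L^1}<n-c'$. In particular, $\tilde\rho_0>c'$ on a set of positive measure.

On the other hand, for almost every $t$, the function $\pi_{[c,c']}(\tilde\rho(t))$ belongs to $H^1(\R^d)$ and takes only the values $0$ and $c'-c$. It therefore vanishes. Thus $\tilde\rho\leq c$, and by continuity in time $\tilde\rho_0\leq c$. This is a contradiction.
\end{proof}

\section{Optimality of the exponent: the proof of Theorem~\ref{t.sharp}}\label{s.sharp}

We build a lattice analogue of the classical radial examples for the sharpness of the Alexandrov--Bakelman--Pucci estimate, and place copies of it at infinitely many scales. Set $q:=1/(1-\alpha)>d/(d-1)$. Choose $\beta\in(0,1)$ such that $q(d+\beta-2)>d$. Constants may depend on $d$ and $\alpha$.

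\begin{proof}[Proof of Theorem~\ref{t.sharp}]
\emph{Step 1.} We construct one sink. Define
\[
\psi(x):=\sum_i\big(x_i^2+\ep^2|x|^2\big)^{\beta/2}.
\]
Let $|x|=1$, and let $j=j(x)$ be the first index maximizing $|x_j|$. In $\partial_j^2\psi(x)$, each term with $i\neq j$ is at most $\beta\ep^\beta$. As $\ep\to0$, the term with $i=j$ converges uniformly to $-\beta(1-\beta)|x_j|^{\beta-2}$. Fix $\ep$ so small that $\partial_j^2\psi(x)\leq-C^{-1}$.

Set $b_i^*(x):=1$ if $i=j(x)$, and $b_i^*(x):=\lambda$ otherwise. For small $\lambda$ and large $r_0$, homogeneity and Taylor's formula give
\[
\sum_ib_i^*(x)\nabla_i^2\psi(x)\leq-C^{-1}|x|^{\beta-2}\qquad\text{for }|x|>r_0.
\]

Now let $b_i\in[\lambda,1]$ be any field which equals $b_i^*$ on $B_R$, with $R$ large. Suppose that $s\geq0$ solves
\begin{equation}\label{e.adjoint}
\sum_i\nabla_i^2(b_is)=0\quad\text{in }\Z^d.
\end{equation}
Test this equation with $(R^\beta-\psi)^+$, which is supported in $B_R$. At points where a nonnegative test function vanishes, its second differences are nonnegative. With $R':=R/C$, we obtain
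\[
\sum_{|x|\leq r_0}s(x)\geq C^{-1}R^{\beta-2}\sum_{|x|\leq R'}s(x).
\]

Next we use the usual barrier for doubling estimates, as in~\cite{FS}. Let $f(x):=(R'^2+|x|^2)^{-p}$ with $(p+1)\lambda>d$. Then $\sum_ib_i\nabla_i^2f$ is at least $C^{-1}(R'^2+|x|^2)^{-p-1}$ for $|x|\geq R'$, and at least $-CR'^{-2p-2}$ everywhere. For $P\geq R$, test \eqref{e.adjoint} with $(f-(R'^2+d^2P^2)^{-p})^+$. Combining the result with the previous inequality gives
\begin{equation}\label{e.sink}
\sum_{|x|\leq r_0}s(x)\geq C^{-1}R^{\beta-2}(R/P)^{2p+2}\sum_{B_{P/2}}s.
\end{equation}

\step2 We define the environment. Take odd primes $P_n$ with $P_{n+1}\geq P_n^2$, and set $R_n:=2^{-n-2}P_n$. Let $Z_n$ be independent, uniformly distributed translates of $P_n\Z^d$. By the Chinese remainder theorem, the family $(Z_n)$ is ergodic.

By the Borel--Cantelli lemma, each site $x$ lies in $z+B_{R_n}$, with $z\in Z_n$, for only finitely many $n$. Take the largest such $n$ and set $b_i(x):=b_i^*(x-z)$. If there is none, set $b_i(x):=1$.

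The cells $z+B_{P_n/2}$, $z\in Z_n$, partition $\Z^d$. Let $Q_n$ be the cell containing the origin. Let $G_n$ be the event that $Q_n$ meets no box $z'+B_{R_l}$ with $z'\in Z_l$ and $l>n$. A union bound shows that $\P[G_n]\to1$.

\step3 Take a stationary state and set $s(x):=\bE[\eta(x)^{1-\alpha}\mid\omega]$. By \eqref{e.disc} with $\xi=0$, the function $s$ solves \eqref{e.adjoint}. By Jensen's inequality, $\E[s(0)^q]\leq\bE[\eta(0)]<\infty$.

On $G_n$, the estimate \eqref{e.sink} applies around the center of $Q_n$. Using stationarity and Jensen's inequality, we get
\[
\E[s(0)^q]=\E\Big[\fint_{Q_n}s^q\Big]\geq C^{-1}2^{-Cn}P_n^{q(d+\beta-2)-d}\,\big(\E[s(0)1_{G_n}]\big)^q.
\]
The prefactor tends to infinity, while $\E[s(0)1_{G_n}]\to\E[s(0)]$. Hence $s=0$, and the state has density zero.
\end{proof}

\section{Concluding remarks and open questions}\label{s.open}

Hypothesis \eqref{e.H} was used only to ensure that the $\gamma_i$ are positive and to obtain \eqref{e.U}. It excludes bounded rates, and it leaves the endpoint $\alpha=1/d$ undecided.

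\begin{question}
What is the macroscopic behavior when $\alpha\geq1/d$? In the environment of Theorem~\ref{t.sharp}, does the initial profile remain frozen on the diffusive time scale?
\end{question}

The example in Section~\ref{s.sharp} has correlations at arbitrarily large distances, and our proof of Theorem~\ref{t.main} gives no rate of convergence.

\begin{question}
Suppose that the environment is independent and identically distributed. Can \eqref{e.H} then be weakened, and does the convergence hold at an algebraic rate?
\end{question}

Finally, it is essential to our argument that an added particle is a martingale. This fails for the exclusion process in a balanced environment, whose hydrodynamic behavior we leave open.

\begin{thebibliography}{99}

\bibitem{An} E.~D. Andjel. Invariant measures for the zero range process. \emph{Ann. Probab.} 10 (1982), 525--547.

\bibitem{BGRS} C.~Bahadoran, H.~Guiol, K.~Ravishankar and E.~Saada. Euler hydrodynamics for attractive particle systems in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 403--424.

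\bibitem{BM} M.~Bal\'azs and F.~Maxey-Hawkins. Hydrodynamic limit of the zero range process on a randomly oriented graph. arXiv:2002.09214.

\bibitem{CP} G.-Q. Chen and B.~Perthame. Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 645--668.

\bibitem{DGR} J.-D. Deuschel, X.~Guo and A.~F. Ram\'irez. Quenched invariance principle for random walk in time-dependent balanced random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018), 363--384.

\bibitem{FR} E.~B. Fabes and N.~M. Rivi\`ere. Singular integrals with mixed homogeneity. \emph{Studia Math.} 27 (1966), 19--38.

\bibitem{FS} E.~B. Fabes and D.~W. Stroock. The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations. \emph{Duke Math. J.} 51 (1984), 997--1016.

\bibitem{Fa} A.~Faggionato. Hydrodynamic limit of zero range processes among random conductances on the supercritical percolation cluster. \emph{Electron. J. Probab.} 15 (2010), 259--291.

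\bibitem{GLMS} P.~L. Garrido, J.~L. Lebowitz, C.~Maes and H.~Spohn. Long-range correlations for conservative dynamics. \emph{Phys. Rev. A} 42 (1990), 1954--1968.

\bibitem{GJ} P.~Gon\c{c}alves and M.~Jara. Scaling limits for gradient systems in random environment. \emph{J. Stat. Phys.} 131 (2008), 691--716.

\bibitem{GPV} M.~Z. Guo, G.~C. Papanicolaou and S.~R.~S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118 (1988), 31--59.

\bibitem{GZ} X.~Guo and O.~Zeitouni. Quenched invariance principle for random walks in balanced random environment. \emph{Probab. Theory Related Fields} 152 (2012), 207--230.

\bibitem{Ko} A.~Koukkous. Hydrodynamic behavior of symmetric zero-range processes with random rates. \emph{Stochastic Process. Appl.} 84 (1999), 297--312.

\bibitem{Kr} N.~V. Krylov. Sequences of convex functions and estimates of the maximum of the solution of a parabolic equation. \emph{Siberian Math. J.} 17 (1976), 226--236.

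\bibitem{KT} H.-J. Kuo and N.~S. Trudinger. Evolving monotone difference operators on general space-time meshes. \emph{Duke Math. J.} 91 (1998), 587--607.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc., 1968.

\bibitem{La} G.~F. Lawler. Weak convergence of a random walk in a random environment. \emph{Comm. Math. Phys.} 87 (1982), 81--87.

\bibitem{Li} T.~M. Liggett. Coupling the simple exclusion process. \emph{Ann. Probab.} 4 (1976), 339--356.

\bibitem{LPT} P.-L. Lions, B.~Perthame and E.~Tadmor. A kinetic formulation of multidimensional scalar conservation laws and related equations. \emph{J. Amer. Math. Soc.} 7 (1994), 169--191.

\bibitem{MR} C.~Maes and F.~Redig. Long-range spatial correlations for anisotropic zero-range processes. \emph{J. Phys. A} 24 (1991), 4359--4373.

\bibitem{PV} G.~C. Papanicolaou and S.~R.~S. Varadhan. Diffusions with random coefficients. In \emph{Statistics and Probability: Essays in Honor of C.~R. Rao}, North-Holland, 1982, 547--552.

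\bibitem{Re} F.~Rezakhanlou. Hydrodynamic limit for attractive particle systems on $\Z^d$. \emph{Comm. Math. Phys.} 140 (1991), 417--448.

\bibitem{Sa} E.~Saada. Processus de z\'ero-range avec particule marqu\'ee. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 26 (1990), 5--17.

\bibitem{TT} E.~Tadmor and T.~Tao. Velocity averaging, kinetic formulations, and regularizing effects in quasi-linear PDEs. \emph{Comm. Pure Appl. Math.} 60 (2007), 1488--1521.

\bibitem{Ya} H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.} 22 (1991), 63--80.

\end{thebibliography}

\end{document}
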